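\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}P^2}
\newcommand{\del}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tb}{\mathrm{tb}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\bs}{\mathbin{\natural}}

\title[Exotic submanifolds and two-sided stabilizations]{Exotic codimension-1 submanifolds in the smallest 4-manifolds and two-sided stabilizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct exotic codimension-1 submanifolds in $S^4$, $\CP$ and $S^2\times S^2$. In the last two manifolds they survive a connected sum with an arbitrary 4-manifold on either side. We show that every diffeomorphism of a closed simply-connected 4-manifold that is not topologically isotopic to the identity carries some homology sphere to an exotic copy of itself. We also construct exotic copies of $S^1\times S^2$ that survive any number of stabilizations on both sides, and prove that this cannot happen in a simply-connected 4-manifold.
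\end{abstract}

\maketitle

\section{Introduction}

Two 3-manifolds in a 4-manifold can be topologically isotopic without being smoothly isotopic, even when a diffeomorphism of the ambient manifold carries one to the other. This phenomenon was found by Iida, Konno, Mukherjee and Taniguchi \cite{IKMT}. We use the terminology of \cite{KMT}.

\begin{defn}\label{def}
Codimension-1 submanifolds $Y_1,Y_2$ of a 4-manifold $X$ are \emph{exotic} if
\begin{itemize}
\item[(i)] a topological ambient isotopy carries $Y_1$ to $Y_2$,
\item[(ii)] no smooth ambient isotopy does so, and
\item[(iii)] some diffeomorphism $f$ of $X$ carries $Y_1$ to $Y_2$.
\end{itemize}
Exotic embeddings of a 3-manifold are defined in the same way.
\end{defn}

Unless stated otherwise, manifolds are smooth, compact, connected and oriented. The symbol $\cong$ denotes an orientation-preserving diffeomorphism. Our 3-manifolds are closed and separate $X$ into two \emph{sides}. A topological isotopy matches the sides of $Y_1$ with those of $Y_2$, and a connected sum \emph{on a side} is taken at a point interior to two matching sides. A \emph{stabilization} is a connected sum with $S:=S^2\times S^2$.

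Konno, Mukherjee and Taniguchi \cite[Theorem 1.4]{KMT} found exotic submanifolds in $\#_2S^2\times S^2$ and $\#_3(\CP\#(-\CP))$ that survive a connected sum with any 4-manifold on either side. They asked whether $S^4$, $S^2\times S^2$ or $\CP\#(-\CP)$ contains exotic submanifolds, and whether an exotic pair can survive stabilizations on both sides \cite[Questions 1.6 and 1.9]{KMT}. Konno, Mallick and Taniguchi \cite{KMaT} then found exotic embeddings of $\Sigma(2,3,7)$ in $\CP\#(-\CP)$ with the same stability, leaving the case of submanifolds open. This is the smallest previous example we know of. If (iii) is dropped, there are examples in $S^4$ and elsewhere; see Auckly--Ruberman \cite{AuR} and Yasui \cite{Ya}.

We answer both questions. Our first main theorem is:

\begin{thm}\label{main}
Let $X$ be $\#_aS^2\times S^2$ with $a\geq1$, or $(\#_a\CP)\#(\#_b(-\CP))$ with $a+b\geq1$. Then $X$ contains exotic codimension-1 submanifolds $Y$ and $f(Y)$, with $f$ orientation-preserving, which remain exotic after a connected sum with any closed 4-manifold $M$ on either side. If $b_2(X)\geq2$, the same holds for embeddings.
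\end{thm}

\begin{rem}\label{sharp}
One cannot add $S^4$ to this list. By the disc theorem, if $f$ preserves orientation and $Y$ lies in a 4-ball, then $f(Y)$ is smoothly isotopic to $Y$. Hence, for an exotic pair in $S^4$, the diffeomorphism in (iii) must reverse orientation, and the pair cannot stay exotic in $S^4\#\CP$. If Definition~\ref{def} is read as requiring $f$ to preserve orientation, then $S^4$ contains no exotic pair at all.
\end{rem}

As stated in \cite{KMT}, the definition allows $f$ to reverse orientation, and then there are examples in $S^4$.

\begin{thm}\label{sphere}
There is a homology 3-sphere $Y\subset S^4$ such that $Y$ and its mirror image are exotic, both as submanifolds and as embeddings. The submanifolds remain exotic after $m$ stabilizations on one side and $n$ on the other whenever $\min(m,n)\leq1$.
\end{thm}

The existence of exotic pairs is not special to these 4-manifolds.

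\begin{thm}\label{general}
Let $X$ be a closed simply-connected 4-manifold.
\begin{enumerate}
\item There is a homology 3-sphere $Y\subset X$ with an acyclic side such that $Y$ and $f(Y)$ are exotic, both as submanifolds and as embeddings, for every orientation-preserving diffeomorphism $f$ acting non-trivially on $H_2(X)$. They remain exotic after a connected sum with any closed 4-manifold on the acyclic side.
\item There is a homology 3-sphere $Y'\subset X$ such that $Y'$ and $f(Y')$ are exotic for every orientation-reversing diffeomorphism $f$.
\end{enumerate}
\end{thm}

The theorem of Perron and Quinn \cite{Pe,Qu} and Wall's realization theorem \cite{Wa} now give:

\begin{cor}\label{cor}
Every diffeomorphism of a closed simply-connected 4-manifold that is not topologically isotopic to the identity carries some homology 3-sphere to an exotic copy of itself. Each of $\CP\#2(-\CP)$ and $\#_2S^2\times S^2$ contains infinitely many pairwise exotic copies of a single homology 3-sphere.
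\end{cor}

By Remark~\ref{sharp}, the exotic diffeomorphisms of $S^4$ in \cite{KPT} show that ``topologically'' cannot be replaced by ``smoothly'' here.

We turn to arbitrarily many stabilizations on both sides. Exotic smooth structures on orientable 4-manifolds disappear after enough stabilizations. The analogous statement for codimension-1 submanifolds is false.

\begin{thm}\label{both}
Let $Z$ be a closed 4-manifold with $b_1(Z)>0$, and let $X=Z\#(\#_{16}S^2\times S^2)$. There are a separating submanifold $Y\cong S^1\times S^2$ of $X$, balls $D_1,D_2$ on its two sides, and a diffeomorphism $f$ that is the identity on $D_1\cup D_2$, with the following property. The pair $Y$, $f(Y)$ is exotic, both as submanifolds and as embeddings, and it remains so after attaching any closed spin 4-manifold $M_1$ at $D_1$ and any closed 4-manifold $M_2$ at $D_2$. In particular, it survives any number of stabilizations on both sides.
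\end{thm}

Some assumption on the fundamental group is necessary:

\begin{thm}\label{wall}
Topologically isotopic codimension-1 submanifolds, or embeddings, in a closed simply-connected 4-manifold become smoothly isotopic after finitely many stabilizations on both sides.
\end{thm}

We do not know how large this finite number can be.

\begin{ques}
Is there, for every $k$, an exotic pair in a simply-connected 4-manifold that survives $k$ stabilizations on both sides?
\end{ques}

Theorem~\ref{sphere} settles $k=1$, using Kang's cork \cite{Ka}. The same proof would give an example in $S^4$ from any cork that survives $k$ stabilizations.

\begin{rem}
As in \cite{KMT}, our strategy is to find a homeomorphism that preserves $Y$, is isotopic to a diffeomorphism of $X$, and cannot be smoothed on a side of $Y$. We use different obstructions. The handle move in Lemma~\ref{stein} comes from Akbulut--Matveyev \cite{AM98}; see also Akbulut--Yasui \cite{AY}. We control the symmetries of $Y$ with the cobordisms of Akbulut--Ruberman \cite{AR}; compare the passage from embeddings to submanifolds in \cite{AuR}. Exchanging two contractible boundary summands is a device of Matveyev \cite{Ma}. Lemma~\ref{rochlin} is a version of the Rochlin obstruction of Cappell--Shaneson and Lee \cite{CS}; see \cite{Ga} for its history. The proof of Theorem~\ref{wall} follows Galvin's proof of the analogous result for surfaces \cite{Ga}, which is extended in \cite{GOP}.
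\end{rem}

\section{Proof of main results}

\subsection{Topological isotopies and invertible cobordisms}

We use the following results.
\begin{itemize}
\item[(T1)] (\cite{Fr,Bo}) Let $A$ be a simply-connected 4-manifold bounded by a rational homology sphere. Every isometry of $H_2(A)$ that acts trivially on the cokernel of $H_2(A)\to H_2(A)^*$ is induced by a homeomorphism fixing $\del A$ pointwise. Every diffeomorphism between the boundaries of two contractible 4-manifolds extends to a homeomorphism.
\item[(T2)] (\cite{Pe,Qu}; see also \cite{GGHKP,OP}) An orientation-preserving homeomorphism of a closed simply-connected 4-manifold that acts trivially on $H_2$ is topologically isotopic to the identity. The same holds rel boundary if the boundary is $S^3$.
\end{itemize}

\begin{lem}\label{top}
Let $Y$ be a codimension-1 submanifold of a closed simply-connected $X$. Let $f$ be a diffeomorphism and $h$ a homeomorphism of $X$, both orientation-preserving, such that $h$ preserves each side of $Y$ and $h_*=f_*$ on $H_2(X)$. Then $Y$ and $f(Y)$ satisfy {\rm(i)} and {\rm(iii)} in $X$. They also do so in $X\#M$, where $M$ is attached at an interior point of $A\cap f(A)$ for either side $A$. If $h|_Y=\id$, the same holds for embeddings.
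\end{lem}

\begin{proof}
Let $D$ be a small ball about the attaching point. By the smooth and topological disc theorems, we can precompose $f$ and $h$ with maps supported in the interior of $A$ and isotopic to the identity, so that both fix $D$ pointwise. Then $fh^{-1}$ carries $Y$ to $f(Y)$, and it is isotopic to the identity rel $D$ by (T2). Extend this isotopy and $f$ by the identity over $M$.
\end{proof}

Call a cobordism $W$ from a 3-manifold $N$ to $N'$ a \emph{half-product} if $N\to W$ is an isomorphism on $\pi_1$ and on homology, and $W\cup_{N'}(-W)\cong N\times I$ rel boundary. Given such a $W$, a splitting $X=A\cup_NB$ yields a new splitting
\[
X\cong(A\cup W)\cup_{N'}((-W)\cup B).
\]
We call this \emph{inserting} $W$.

Let $L\subset N$ be an oriented framed link with at least two components and with hyperbolic exterior $P$. Let $G_L$ be the finite group of orientation-preserving isometries of the interior of $P$ that preserve the meridional slopes. Extending over the solid tori, we regard $G_L$ as a finite group of diffeomorphisms of $N$. The next lemma is essentially in \cite{AR}; we recall the proof because we need it also when $G_L\neq1$.

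\begin{lem}\label{AR}
There is a half-product $W_L\supset P\times I$ from $N$ to an irreducible 3-manifold $N_L$ with infinite fundamental group, with the following properties.
\begin{enumerate}
\item[(a)] Every diffeomorphism of $N_L$ preserves orientation, and extends to a diffeomorphism of $W_L$ whose restriction to $N$ lies in $G_L$.
\item[(b)] Every orientation-preserving diffeomorphism of $N$ that preserves the oriented framed link $L$ extends over $W_L$.
\item[(c)] Every $N$ contains such a link with $G_L=1$. In that case $N_L$ has no non-trivial periodic diffeomorphism.
\end{enumerate}
The product structure on the double of $W_L$ can be taken to extend the obvious one over $P$.
\end{lem}

\begin{proof}
By \cite[Proposition 2.6 and its proof]{AR}, the knot $J=11n42$ is hyperbolic with trivial symmetry group, and it bounds a disc in $D^4$ whose exterior $Q$ has $\pi_1=\Z$ and whose double is an unknotted sphere. View $Q$ as a relative cobordism from the unknot exterior $S^1\times D^2$ to the exterior $E_J$ of $J$. Form $W_L$ from $N\times I$ by replacing each component of $\nu L\times I$ with $Q$. The assertions about $\pi_1$ and homology are \cite[Lemma 2.3]{AR}. The double of $Q$ along $E_J$ is $S^1\times D^3$. Since every diffeomorphism of $S^1\times S^2$ extends over $S^1\times D^3$ \cite{LP}, this double is $S^1\times D^2\times I$ rel boundary. So $W_L$ is a half-product, with the stated product structure. Part (b) is clear from the construction.

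The manifold $N_L$ is Haken, and its JSJ pieces are $P$ and the identically oriented copies of $E_J$. Only $P$ has disconnected boundary. By Mostow rigidity and Waldhausen's theorem, every diffeomorphism of $E_J$ is isotopic to the identity. So a diffeomorphism $\psi$ of $N_L$ can be isotoped to preserve $P$ and to permute the copies of $E_J$ by identity maps. In particular it preserves orientation. Extend it by $\psi|_P\times\id$ and by permuting the copies of $Q$. Since $\psi|_P$ is isotopic to an isometry and preserves the meridional slopes, the resulting diffeomorphism of $N$ is isotopic to an element of $G_L$. Absorbing this isotopy in a collar proves (a).

By \cite[Corollary 2.5 and Section 3]{AR}, we can choose $L$ with $G_L=1$, and then the mapping class group of $N_L$ is free abelian. A periodic diffeomorphism of $N_L$ is therefore isotopic to the identity. As $N_L$ is aspherical with centerless fundamental group, it is the identity by Borel's theorem \cite{CR}.
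\end{proof}

Gluing on $-W_L$ and using (a), we obtain the following for 4-manifolds $A,A'$ with boundary $N$:
\begin{equation}\label{ext}
\begin{gathered}
\text{a diffeomorphism $A\cup W_L\to A'\cup W_L$ extends to a diffeomorphism}\\
\text{$A\to A'$ whose restriction to $N$ is the element of $G_L$ given by (a).}
\end{gathered}
\end{equation}

\subsection{Non-smoothable homeomorphisms}

We recall three facts about Stein domains. A \emph{2-handlebody} is a 4-manifold built from handles of index at most 2.
\begin{itemize}
\item[(S1)] (Eliashberg; \cite{Go}) A 2-handlebody whose 2-handles are attached along a Legendrian link in standard form, with framings $\tb-1$, is Stein. Its first Chern class is represented by the cochain of rotation numbers.
\item[(S2)] (\cite[Theorem 1.2]{LM}) Two Stein structures on the same 4-manifold that induce isotopic contact structures have the same first Chern class.
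\item[(S3)] (\cite{LM,AM97}) A Stein domain contains no smooth sphere of square $-1$.
\end{itemize}

Let $C$ be Akbulut's cork. It is given by a link $\alpha\cup\beta$ of two unknots with linking number $\pm1$, where $\alpha$ is dotted and $\beta$ is 0-framed. Let $C'$ be obtained by exchanging the dot and the zero, so that $\del C'=\del C$. Let $\mu\subset\del C$ be a meridian of $\alpha$. In the standard form of $C$, the curves $\beta$ and $\mu$ have Legendrian representatives with $\tb(\beta)=2$ and $\tb(\mu)=0$ \cite{AM97}. Call a copy of $\mu$ \emph{slice} in a 4-manifold if it bounds a smooth disc inducing the zero framing. Then, as in \cite{AM97},
\begin{equation}\label{slice}
\text{$\mu$ is slice in $C'$, but not in $T\bs C$ for any Stein domain $T$.}
\end{equation}
Indeed, in $C'$ it bounds the cocore of the 2-handle. Attaching a $(-1)$-framed 2-handle to $T\bs C$ along $\mu$ gives a Stein domain, so the second assertion follows from (S3).

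Call a 4-manifold $A$ \emph{rigid} if every diffeomorphism of $A$ fixing $\del A$ pointwise acts trivially on $H_2(A;\Q)$. If $A$ is rigid and $W$ is a half-product from $\del A$, then $A\cup W$ is rigid, as one sees by extending a diffeomorphism by the identity over $-W$.

\begin{lem}\label{stein}
Every 2-handlebody $A_0$ contains a rigid 2-handlebody $A_1$ with the same fundamental group. The region between them, read from $\del A_0$, is a composite of half-products made of 1- and 2-handles.
\end{lem}

\begin{proof}
Put $A_0$ in Legendrian standard form, with arbitrary framings, and let $\kappa$ be the attaching circle of a 2-handle. Define $A^+$ by adding the diagram of $C$ in a small ball near $\kappa$ and replacing $\kappa$ by $\kappa\#\mu$, with the same framing coefficient. The handle $\beta$ kills the new generator of $\pi_1$, so $\pi_1(A^+)\cong\pi_1(A_0)$. Moreover
\[
\tb(\kappa\#\mu)=\tb(\kappa)+\tb(\mu)+1=\tb(\kappa)+1.
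\]

Exchanging the dot and the zero on $\alpha\cup\beta$ gives a manifold $A_0\cup W$ with the same boundary as $A^+$. Here $W$ consists of the 1-handle $\beta$ and the 2-handle $\alpha$. In $\del A_0\#(S^1\times S^2)$, the curve $\alpha$ is the connected sum of a meridian of $\kappa$ and a knot of winding number $\pm1$ in $S^1\times S^2$. So it is homotopic to a curve meeting the belt sphere of the 1-handle once. Homotopy implies isotopy for curves in a 4-manifold, so the two handles cancel in $W\times I$. Thus $W$ is a half-product.

Upside down, $-W$ consists of a 0-framed 2-handle along a meridian of $\alpha$, followed by a 3-handle along the sphere determined by the 0-framed unknot $\beta$. Attach these to $A^+$. Sliding over the new 2-handle turns $\kappa\#\mu$ back into $\kappa$, with its original framing. The new 2-handle then cancels the dotted circle $\alpha$. This leaves $\beta$ as a split 0-framed unknot, which the 3-handle cancels. Hence $A^+\cup(-W)\cong A_0$.

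Repeat this move until every 2-handle has framing at most $\tb-2$, and call the result $A_1$. The new handles $\beta$ already satisfy this inequality. To apply (S1) we must now add at least one zigzag to each attaching circle. Reversing one zigzag changes the Chern class by $\pm2$ times the class dual to that 2-handle. Hence the Chern classes of Stein structures on $A_1$ span $H^2(A_1;\Q)$.

Let $g$ be a diffeomorphism of $A_1$ that is the identity on the boundary, and so, after an isotopy, on a collar. For each Stein structure $\mathcal J$, the structures $\mathcal J$ and $g^*\mathcal J$ induce the same contact structure. By (S2), $g^*c_1(\mathcal J)=c_1(\mathcal J)$. Thus $A_1$ is rigid.
\end{proof}

\begin{prop}\label{rigid}
Let $X=A_0\cup B_0$ be a closed 4-manifold split along a rational homology sphere, where $A_0$ is a simply-connected 2-handlebody. Then there is a splitting $X=A\cup_YB$ such that:
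\begin{enumerate}
\item $A$, $B$, $Y$ have the homology of $A_0$, $B_0$, $\del A_0$, and as subgroups of $H_2(X)$ we have $H_2(A)=H_2(A_0)$ and $H_2(B)=H_2(B_0)$;
\item every diffeomorphism of $Y$ preserves orientation;
\item $A$ is simply connected, and every diffeomorphism of $A$ acts trivially on $H_2(A)$.
\end{enumerate}
If $B_0$ is also a simply-connected 2-handlebody, we can arrange that {\rm(3)} holds for $B$ as well.
\end{prop}

\begin{proof}
Apply Lemma~\ref{stein} to $A_0$. The first side becomes rigid, and the second side gains half-products made of 1- and 2-handles. If $B_0$ is a simply-connected 2-handlebody, so is the new second side, and we apply Lemma~\ref{stein} to it too. The first side then gains half-products and stays rigid. Finally insert $W_L$ with $G_L=1$. All these changes are by homology cobordisms, which gives (1). Lemma~\ref{AR}(a) gives (2), and rigidity together with \eqref{ext} gives (3).
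\end{proof}

Next we construct a contractible manifold that is topologically but not smoothly amphichiral. Call contractible 4-manifolds $C_1,C_2$ with identified boundaries a \emph{simple pair} if $C_i\cup(-C_j)\cong S^4$ for all $i,j$. We need two examples.

The first is $(C,C')$. The two doubles are standard by Mazur's argument, and $C\cup(-C')\cong S^4$ by the handle cancellation in Lemma~\ref{stein}.

For the second, Kang \cite{Ka} constructed a contractible 4-manifold $C_0$ with an orientation-preserving boundary diffeomorphism $\theta$ that does not extend over $C_0\#S$. By the Relative Involutory Cork Theorem of Melvin--Schwartz \cite{MS}, there is a cork $(C_1,\tau)$ in $C_0$, with double and twisted double $S^4$, such that $\theta$ extends to a diffeomorphism from the cork twist of $C_0$ to $C_0$. Then $\tau$ cannot extend over $C_1\#S$. Letting $C_2$ be $C_1$ with its boundary identified by $\tau$, we obtain a simple pair such that
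\begin{equation}\label{kang}
C_1\#kS\not\cong C_2\#kS\ \text{ rel boundary, for }k=0,1.
\end{equation}

Given a simple pair, choose $L\subset\del C_1$ with $G_L=1$, and put
\[
V_i=C_i\cup W_L,\qquad \Sigma=N_L=\del V_i .
\]
Then $(V_1,V_2)$ is a simple pair, and every diffeomorphism of $\Sigma$ extends over each $V_i$.

\begin{lem}\label{chiral}
Let $A=V_1\bs(-V_2)$, and let $M,M'$ be closed 4-manifolds. If $A\#M\cong(-A)\#M'$, then $C_1\#M\cong C_2\#M'$ rel boundary.
\end{lem}

\begin{proof}
We have $-A=V_2\bs(-V_1)$, and both $A$ and $-A$ have boundary $\Sigma\#(-\Sigma)$. Since $\Sigma$ is irreducible, the splitting sphere is unique up to isotopy, so we may assume that the given diffeomorphism preserves it. Since $\Sigma\not\cong-\Sigma$, it preserves each summand. Attaching a 3-handle along the sphere gives a diffeomorphism
\[
V_1\#(-V_2)\#M\cong V_2\#(-V_1)\#M'
\]
that preserves the boundary component $-\Sigma$. Cap off this component with $V_1$ on both sides. The diffeomorphism extends over the cap, and $V_1\cup(-V_j)\cong S^4$. So $V_1\#M\cong V_2\#M'$, and \eqref{ext} finishes the proof.
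\end{proof}

The last obstruction is insensitive to stabilization. Let $K$ be a closed 4-manifold and $U=(S^1\times D^3)\#K$. Let $\widetilde U$ be the infinite cyclic cover induced from $S^1$, with deck transformation $t$. Then $H_2(\widetilde U;\Q)$ is the orthogonal sum $\bigoplus_{j\in\Z}t^jH$, where $H=H_2(K;\Q)$.

\begin{lem}\label{rochlin}
Suppose that $K$ is spin and that $H=H'\oplus H''$ is an orthogonal splitting with $\sigma(H')=8$. Then no diffeomorphism of $U$ has a lift to $\widetilde U$ that commutes with $t$, acts as $t$ on $H'$, and acts as the identity on $H''$.
\end{lem}

\begin{proof}
Such a diffeomorphism would extend over $(S^1\times S^3)\#K$ \cite{LP}, whose infinite cyclic cover has the same second homology. Let $\tilde g$ be the extended lift. Let $R_0$ be the part of this cover to the left of a lift of $\mathrm{pt}\times S^3$, chosen so that $H_2(R_0;\Q)=\bigoplus_{j\leq0}t^jH$.

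Since $\tilde g$ commutes with $t$, it moves points a bounded distance. So for large $n$ the set $R_1=t^n\tilde g(R_0)$ contains $R_0$ in its interior. The region $R$ between their boundaries is a compact smooth spin manifold bounded by two 3-spheres. We have
\[
H_2(R_1;\Q)=t^{n+1}H'\oplus\bigoplus_{j\leq n}t^jH,
\]
and by Mayer--Vietoris this is the orthogonal sum of $H_2(R_0;\Q)$ and $H_2(R;\Q)$. Hence $H_2(R;\Q)=t^{n+1}H'\oplus\bigoplus_{j=1}^nt^jH$, and $\sigma(R)=8+n\sigma(K)$. Rochlin's theorem says that both $\sigma(K)$ and $\sigma(R)$ are divisible by 16, a contradiction.
\end{proof}

\subsection{Proof of the main results}

We repeatedly use the following observation. If $f(Y)$ is smoothly isotopic to $Y$, then $f$ is smoothly isotopic to a diffeomorphism $g$ with $g(Y)=Y$. If, in addition, $f$ preserves orientation and $Y$ has no orientation-reversing diffeomorphism, then $g$ preserves each side of $Y$.

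\begin{proof}[Proof of Theorem~\ref{general}(1)]
We first find a simply-connected 2-handlebody $A_0\subset X$ with $H_2(A_0)=H_2(X)$, by a standard argument (compare \cite{CFHS}). Take a handle decomposition of $X$ with one 0-handle. Each generator $x_i$ given by a 1-handle is a product of conjugates of the relators and their inverses. So we can create a cancelling 2/3-handle pair and slide the new 2-handle until its attaching word is $x_i$. The 0-handle, the 1-handles and these new 2-handles form a contractible manifold $F$. The remaining 2-handles give a basis for $H_2$ of the 2-skeleton, which surjects onto the free group $H_2(X)$. Slide them over each other until some of them map to a basis of $H_2(X)$, and let $A_0$ be the union of $F$ and those handles. Then $\del A_0$ is a homology sphere and the other side is acyclic.

Let $X=A\cup_YB$ be given by Proposition~\ref{rigid}, and let $f$ be as in the statement. By (T1), there is a homeomorphism $h$ of $X$ that is the identity on $B$ and has $h_*=f_*$. Lemma~\ref{top} gives (i) and (iii), for embeddings and so for submanifolds, in $X\#M$ with $M$ attached on the side $B$. We include the case $M=S^4$.

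Suppose that $Y$ and $f(Y)$ are smoothly isotopic in $X\#M$. Then $f\#\id_M$ is isotopic to a diffeomorphism $g$ that preserves $A$. By Proposition~\ref{rigid}(3), $g$ acts trivially on $H_2(A)=H_2(X)\subset H_2(X\#M)$. This contradicts $f_*\neq\id$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $b_2(X)\geq2$]
If $X=S^2\times S^2$, let $A_0$ and $B_0$ be complementary tubular neighborhoods of the diagonal and the antidiagonal. Otherwise, write $X$ as a non-trivial connected sum of two manifolds from the list, and let $A_0,B_0$ be the punctured summands. In all cases $A_0$ and $B_0$ are simply-connected 2-handlebodies, and each contains a sphere of square $\pm1$ or $\pm2$. The reflection in such a sphere is realized by a diffeomorphism supported near it. So there is a diffeomorphism $f$, equal to the identity on $\del A_0$, that acts non-trivially on both $H_2(A_0)$ and $H_2(B_0)$. These two isometries act trivially on the cokernels in (T1).

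Let $X=A\cup_YB$ be given by Proposition~\ref{rigid}, with (3) holding for both sides. By (T1), there is a homeomorphism $h$ that preserves the sides, fixes $Y$ pointwise, and agrees with $f_*$ on $H_2(A)\oplus H_2(B)$. This subgroup has finite index in $H_2(X)$, so $h_*=f_*$, and Lemma~\ref{top} gives (i) and (iii). If $Y$ and $f(Y)$ were smoothly isotopic in $X\#M$, then $f\#\id_M$ would be isotopic to a diffeomorphism preserving both sides. This contradicts Proposition~\ref{rigid}(3) on the side to which $M$ is not attached.
\end{proof}

In $\CP$ only one side can carry rational homology. To obtain an obstruction on both sides, we force $f$ to induce a particular symmetry of $Y$.

\begin{proof}[Proof of Theorem~\ref{main} for $b_2(X)=1$]
By reversing orientation if necessary, we may assume that $X=\CP$. Let $c$ be complex conjugation. Write $X=A_0\cup B_0$, where $A_0$ is a $c$-invariant tubular neighborhood of the conic $z_0^2+z_1^2+z_2^2=0$ and $B_0$ is the disc cotangent bundle of $\R P^2$. Then $B_0$ is Stein, and so is $-A_0$, the disc bundle over $S^2$ of Euler number $-4$. The involution $c$ acts freely on the lens space $\Lambda=\del B_0$, and $H_1(\Lambda)=\Z/4$.

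\emph{Step 1: a non-extendable involution.} Let $V_1,V_2,\Sigma$ come from the simple pair $(C,C')$. At two points of $\Lambda$ exchanged by $c$, take the connected sum of the split manifold $X$ with the split 4-spheres $V_1\cup(-V_1)$ and $V_2\cup(-V_2)$. This gives $X=A_1\cup_NB_1$ with
\[
B_1=B_0\bs V_1\bs V_2,\qquad -A_1=(-A_0)\bs V_1\bs V_2,\qquad N=\Lambda\#\Sigma\#\Sigma .
\]
The map $c$ induces a free orientation-preserving involution $\iota$ of $N$ that exchanges the two copies of $\Sigma$. By (T1), $\iota$ extends to homeomorphisms of $A_1$ and $B_1$ that equal $c$ on $A_0$ and $B_0$.

We claim that $\iota$ extends to a diffeomorphism of neither side. Up to orientation, each side is $T\bs V_1\bs V_2$ with $T$ Stein. Isotope $\mu$ off the link used to construct $V_i$. It then determines a framed knot in $\Sigma$, and so knots $\mu_1,\mu_2\subset N$ exchanged by $\iota$. By \eqref{slice}, $\mu_2$ is slice in $V_2$. If $\iota$ extended, $\mu_1$ would be slice in $T\bs V_1\bs V_2$. Now enlarge $V_2$ to a 4-ball, and enlarge $V_1$ to $C$ by attaching the inverse of its half-product. This would make $\mu$ slice in $T\bs C$, contradicting \eqref{slice}.

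\emph{Step 2: removing the other symmetries.} By Myers' theorem \cite{My}, every homotopy class of loops in a closed 3-manifold contains a knot with hyperbolic exterior. Take such a knot in the trivial class of $N/\iota$, and orient and frame it. Its preimage is a two-component link $L\subset N$ with hyperbolic exterior, and $\iota\in G_L$.

We claim that $G_L=\{1,\iota\}$. By the equivariant sphere theorem \cite{MY,Du}, the finite group $G_L$ preserves a system of spheres cutting $N$ into punctured irreducible manifolds. Exactly two of the pieces are punctured copies of $\Sigma$. An element of $G_L$ that preserves one of them induces a periodic diffeomorphism of $\Sigma$. By Lemma~\ref{AR}(c) it is the identity on that piece, and being periodic it is the identity on $N$. So $|G_L|\leq2$, as claimed.

\emph{Step 3: the exotic pair.} Insert $W_L$ to obtain $X=A\cup_YB$, with $Y=N_L$, $A\supset A_1$ and $B\supset B_1$. By Step 1 and Lemma~\ref{AR}(b), there is a homeomorphism $h$ that preserves the sides and acts as $-1$ on $H_2(X)$. Let $f$ be any diffeomorphism acting as $-1$. Lemma~\ref{top} gives (i) and (iii), in $X\#M$ with $M$ attached on either side.

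Suppose that $Y$ and $f(Y)$ are smoothly isotopic in $X\#M$. Then $f\#\id_M$ is isotopic to a diffeomorphism $g$ that preserves both sides. The side containing the conic is $A$ or $A\#M$, and its second homology injects into $H_2(X\#M)$. So $g$ negates the class of the conic and fixes the classes from $M$. Let $e$ generate $H^2(A)\cong\Z$. It follows that $g^*e=-e$, up to a torsion class from $H^2(M)$ if $M$ is attached to $A$. Classes from $M$ restrict to zero on $Y$, and $e$ restricts to a generator of $H^2(Y)\cong\Z/4$ because $H_1(A)=0$. Hence $g$ acts as $-1\neq1$ on $H^2(Y)$.

Since $W_L$ is a homology cobordism, the element of $G_L$ associated with $g|_Y$ is therefore non-trivial, so it is $\iota$. Apply \eqref{ext} to the side to which $M$ is not attached. It shows that $\iota$ extends smoothly over $A_1$ or $B_1$, contradicting Step 1.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{sphere} and \ref{general}(2)]
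Start with any simple pair. The connected sum of the split 4-spheres $V_1\cup(-V_2)$ and $(-V_2)\cup V_1$ is a splitting
\[
S^4=A\cup_YB,\qquad A=V_1\bs(-V_2)\cong B,\qquad Y=\Sigma\#(-\Sigma).
\]
Let $r$ be an orientation-reversing diffeomorphism of $S^4$. We may assume that it acts as a reflection on the balls $D_A\subset A$ and $D_B\subset B$ at which we stabilize.

The manifold $Y$ has an orientation-reversing diffeomorphism. By (T1), this extends to an orientation-reversing homeomorphism $h$ of $S^4$ that preserves $A$ and $B$. We may assume that $h=r$ on $D_A\cup D_B$. Then $rh^{-1}$ preserves orientation, is the identity on both balls, and carries $Y$ to $r(Y)$.

Attach $m$ copies of $S$ at $D_A$ and $n$ copies at $D_B$. The extension of $rh^{-1}$ by the identity acts trivially on homology, so (T2) gives (i). Since $S$ has an orientation-reversing diffeomorphism, $r$ extends as well, which gives (iii). The sides of $Y$ are now $A\#mS$ and $A\#nS$, while those of $r(Y)$ are $(-A)\#mS$ and $(-A)\#nS$. Comparing Betti numbers, a smooth isotopy would give $A\#kS\cong(-A)\#kS$ with $k=\min(m,n)$. For the simple pair in \eqref{kang} and $k\leq1$, this contradicts Lemma~\ref{chiral}.

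For embeddings in $S^4$, use instead of $h$ a homeomorphism that fixes $Y$ pointwise and exchanges its two contractible sides. Such a map exists by (T1) and reverses orientation. This proves Theorem~\ref{sphere}.

For Theorem~\ref{general}(2), use the simple pair $(C,C')$. Embed the ball $D=S^4\setminus\operatorname{int}D_B$ in $X$, and let $Y'$ be the image of $Y$. By the disc theorem, we may assume that $f|_D=r|_D$. The Alexander trick applied to $rh^{-1}|_D$ gives (i). The sides of $f(Y')$ are $-A$ and $(-A)\#X$. By Lemma~\ref{chiral}, a smooth isotopy would give $C\cong C'$ or $C\cong C'\#X$ rel boundary. Both contradict \eqref{slice}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The first assertion follows from Theorem~\ref{general} and (T2). For the two manifolds in the second, the intersection form has infinitely many isometries, and all are realized by diffeomorphisms \cite{Wa}. Choose diffeomorphisms $f_j$ realizing distinct isometries, and apply Theorem~\ref{general}(1) to $f_j^{-1}f_k$. The submanifolds $f_j(Y)$ are then pairwise exotic.
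\end{proof}

The remaining proofs use homeomorphisms that drag a summand around a loop. Attach closed topological 4-manifolds to $S^1\times D^3$ at points $(1,v_j)$, with the $v_j$ distinct. Let $\rho:D^3\to\R$ be a smooth function that vanishes near $\del D^3$ and is a constant integer on a fixed neighborhood of each $v_j$. The formula
\[
\delta_\rho(z,v)=(e^{2\pi i\rho(v)}z,\,v)
\]
extends by the identity over the summands, and is the identity near the boundary. By linear interpolation, the isotopy class of $\delta_\rho$ depends only on the integers $\rho(v_j)$. The obvious lift to the infinite cyclic cover translates the $j$-th summand by $t^{\rho(v_j)}$.

Let $E$ denote Freedman's closed simply-connected manifold with intersection form $E_8$. Then $E\#(-E)$ is homeomorphic to $\#_8S$ \cite{Fr}.

\begin{proof}[Proof of Theorem~\ref{both}]
Choose a surjection $\phi:\pi_1(Z)\to\Z$ and a tubular neighborhood $S^1\times D^3\subset Z$ of a loop on which $\phi$ equals 1. Let $v_1,\dots,v_4$ be the vertices of a small square in $D^3$, in cyclic order. Let $X$ be the topological manifold obtained by attaching $E,-E,E,-E$ at $(1,v_1),\dots,(1,v_4)$.

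\emph{Step 1: two smooth structures.} Let $\Delta_{jk}$ be a thin 3-ball around the edge $v_jv_k$, and let $I\subset S^1$ be a short arc around 1. The ball $I\times\Delta_{jk}$, together with its two summands, is homeomorphic to a punctured $\#_8S$. Smoothing the pieces for $\Delta_{12}$ and $\Delta_{34}$ in this way gives a smooth structure $\mathcal S$ on $X$. Using $\Delta_{14}$ and $\Delta_{23}$ instead gives a smooth structure $\mathcal S'$. Both are diffeomorphic to $Z\#(\#_{16}S)$. We regard $X$ as smooth by means of $\mathcal S$.

Let $\Omega$ be a larger ball $I'\times\Delta$, with $-1\notin I'$, containing all these pieces, together with its four summands. The two structures agree near $\del\Omega$ and outside $\Omega$, and in each of them $\Omega$ is a punctured $\#_{16}S$. By Wall's theorem \cite{Wa}, every isometry of $H_2(\#_{16}S)$ is realized by a diffeomorphism. So there is a diffeomorphism $\Phi:(X,\mathcal S')\to(X,\mathcal S)$ that is supported in $\Omega$ and induces the identity on $H_2(\Omega)$. By (T2), $\Phi$ is topologically isotopic to the identity by an isotopy supported in $\Omega$.

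\emph{Step 2: the pair.} Let $\Delta^+$ be a slight enlargement of $\Delta_{12}$, and put $Y=S^1\times\del\Delta^+$. This is a smooth submanifold bounding $(S^1\times D^3)\#(\#_8S)$. Let $D_1$ and $D_2$ be small balls about $(-1,v_2)$ and $(-1,v_3)$, so that $D_1$ is inside $Y$ and $D_2$ is outside.

Choose $\rho$ to equal 1 near $v_1$ and $v_4$ and to be supported in small neighborhoods of these points. Then $h=\delta_\rho$ is a homeomorphism that fixes $Y$ pointwise. Choose $\rho'$ to equal 1 near $\Delta_{14}$ and 0 near $\Delta_{23}$. Then $\delta_{\rho'}$ is a diffeomorphism of $(X,\mathcal S')$, so
\[
f=\Phi\,\delta_{\rho'}\,\Phi^{-1}
\]
is a diffeomorphism of $(X,\mathcal S)$. Since $\rho$ and $\rho'$ agree at each $v_j$, the map $f$ is topologically isotopic to $h$, by an isotopy that is the identity on $D_1\cup D_2$. This gives (i) and (iii), for embeddings and so for submanifolds, in $X'=X\#M_1\#M_2$.

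\emph{Step 3: the obstruction.} Suppose that $Y$ and $f(Y)$ are smoothly isotopic in $X'$. Then there is a diffeomorphism $g$ of $X'$, topologically isotopic to $h$, with $g(Y)=Y$. The inner side of $Y$ is
\[
U=(S^1\times D^3)\#K,\qquad K=(\#_8S)\#M_1,
\]
and $K$ is spin. The map $g$ fixes the classes in $H=H_2(K;\Q)$, because $h$ does. The form on $H$ is non-zero, so $g$ cannot move $U$ to the other side. Hence $g(U)=U$.

Extend $\phi$ trivially over the summands, and let $\widetilde X'$ be the corresponding infinite cyclic cover. It contains $\widetilde U$ as the preimage of $U$. The intersection form on $H_2(\widetilde U;\Q)$ is non-degenerate, so this group injects into $H_2(\widetilde X';\Q)$. The obvious lift of $h$ commutes with $t$. It acts as $t$ on the subspace $H'=H_2(E;\Q)\subset H$ coming from the summand at $v_1$, and as the identity on the orthogonal complement of $H'$ in $H$. Lifting the isotopy, we find a lift of $g|_U$ with the same properties. This contradicts Lemma~\ref{rochlin}.
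\end{proof}

For the last proof we recall the Casson--Sullivan invariant \cite[Section 8.6]{FQ}, \cite{Ga}. Let $h:A\to A'$ be a homeomorphism of smooth 4-manifolds that is a diffeomorphism near the boundary. Then
\[
\cs(h)\in H^3(A,\del A;\Z/2)\cong H_1(A;\Z/2)
\]
is the Kirby--Siebenmann invariant of its mapping cylinder. It is natural under extension by the identity, and satisfies $\cs(hk)=\cs(k)+k^*\cs(h)$. If $\cs(h)=0$, then after finitely many stabilizations $h$ is pseudo-isotopic rel boundary to a diffeomorphism.

\begin{proof}[Proof of Theorem~\ref{wall}]
Consider
\[
U=(S^1\times D^3)\#(\#_8S)\approx(S^1\times D^3)\#E\#(-E),
\]
and let $\delta$ be the homeomorphism that drags $E$ once around the loop and does not move $-E$. By Lemma~\ref{rochlin}, no stabilization of $\delta$ is pseudo-isotopic rel boundary to a diffeomorphism. So $\cs(\delta)$ is the class of the core circle.

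Let $h$ be the end of a topological isotopy of $X$ carrying $Y_1$ to $Y_2$. Homeomorphisms of 3-manifolds are isotopic to diffeomorphisms, and collars are unique up to isotopy. So we may assume that $h$ is a diffeomorphism near $Y_1$. In the case of embeddings, this does not require changing $h|_{Y_1}$. We may also assume that $h$ is the identity near the two points at which we stabilize.

For each side $A$ of $Y_1$, choose an embedded loop in $A$ representing $\cs(h|_A)$ and passing through the stabilization point. Stabilize eight times there, so that a neighborhood of the loop becomes $U$, and precompose $h$ with the extension of $\delta$ by the identity. This extension acts trivially on $H_1(A;\Z/2)$. It also acts trivially on the second homology of the stabilized closed manifold, since surfaces in $X$ can be moved off the loop. The new $h$ therefore still acts trivially on $H_2$, and it has $\cs=0$ on both sides.

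After further stabilizations on both sides, the restrictions of $h$ are pseudo-isotopic rel boundary to diffeomorphisms. These glue to a diffeomorphism $g$ that agrees with $h$ on $Y_1$ and acts trivially on $H_2$. Modify $g$ away from $Y_1$ so that it is the identity on a ball near one of the stabilization points. By Kreck \cite{Kr} and Quinn \cite{Qu} (see also \cite{GGHKP}), an orientation-preserving diffeomorphism of a closed simply-connected 4-manifold that acts trivially on $H_2$ becomes smoothly isotopic to the identity after finitely many stabilizations. Performing these in that ball, we obtain a smooth isotopy from $Y_1$ to $Y_2$.
\end{proof}

\end{document}
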